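\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathrm{Reali}}
\newcommand{\card}{\mathrm{card}}

\begin{document}

\title[The Euler-Poincar\'e characteristic of symmetric sets]
{Computing the Euler-Poincar\'e characteristic of symmetric semi-algebraic sets from extrema in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be an ordered subring of a real closed field $\R$. Basu and Riener proved that for a subset of $\R^k$ defined by a fixed number of symmetric polynomials of fixed degree over $\D$, the generalized Euler-Poincar\'e characteristics of the set and of its orbit space can be computed with polynomially many operations in $\D$. We give a short proof of their theorems, with bounds at least as good in every parameter. Equivariant deformations, equivariant Morse theory and the half-degree principle are replaced by Fubini's theorem and the fact that a half-open interval has characteristic zero. The algebraic and the semi-algebraic case are settled together, and the complexity is polynomial in the number of polynomials as well.
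\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\R$ is a real closed field and $\D\subset\R$ is an ordered domain. The Euler-Poincar\'e characteristic of a semi-algebraic subset of $\R^k$ can be read off from a cylindrical decomposition, at a cost doubly exponential in $k$. Singly exponential algorithms are due to Basu \cite{Basu99} and to Basu, Pollack and Roy \cite{BPR05}.

Sets defined by symmetric polynomials of fixed degree are more tractable. Timofte's degree principle \cite{Timofte,Riener} decides their emptiness in time polynomial in $k$, and Basu and Riener \cite{BR} obtained a polynomial bound for their Euler-Poincar\'e characteristic. They later gave polynomial algorithms for the Betti numbers of the orbit space \cite{BR18} and for the first few Betti numbers of the set itself \cite{BR22}. These later algorithms rest on the work of Arnold, Givental and Kostov on Vandermonde varieties. They are doubly exponential in the degree and do not output the characteristic of the set itself. We know of no proof of the theorems of \cite{BR} other than the original one, and the purpose of this article is to give a simpler one.

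\begin{notation}\label{not:main}
The $k=k_1+\cdots+k_\omega$ variables are divided into blocks $\mathbf{X}^{(1)},\ldots,\mathbf{X}^{(\omega)}$ of sizes $k_1,\ldots,k_\omega\geq 1$. The group $G=\mathfrak{S}_{k_1}\times\cdots\times\mathfrak{S}_{k_\omega}$ permutes the variables within the blocks, and \emph{symmetric} means $G$-invariant. Given a degree bound $d\geq 1$, we put
\[
d_i=\min(k_i,d),\qquad n=d_1+\cdots+d_\omega .
\]
For polynomials $P_1,\ldots,P_s$ and a \emph{sign condition} $\sigma\in\{0,1,-1\}^s$, we write $\RR(\sigma)$ for the set where each $P_m$ has sign $\sigma_m$. If this set is non-empty, $\sigma$ is \emph{realizable}.
\end{notation}

\begin{definition}
The \emph{generalized Euler-Poincar\'e characteristic} of a semi-algebraic set $S$ is $\chi(S)=\sum_C(-1)^{\dim C}$, where $C$ runs over any finite partition of $S$ into cells \cite[Chapter 4]{Dries}. If $S$ is symmetric, its \emph{equivariant} characteristic is $\chi(S/G)$. Here the orbit space is identified with the image of $S$ under the elementary symmetric polynomials of the blocks.
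\end{definition}

As in \cite{BR}, \emph{complexity} means the number of arithmetic operations and comparisons in $\D$. In estimates, $d$ and $s$ are read as $2$ when they are smaller, without changing $n$.

\subsection{Main result}

\begin{theorem}\label{thm:alg}
There is an algorithm which, given a symmetric polynomial $P\in\D[\mathbf{X}^{(1)},\ldots,\mathbf{X}^{(\omega)}]$ of degree at most $d$ with zero set $V\subset\R^k$, computes $\chi(V)$ and $\chi(V/G)$ with complexity $(kd)^{O(n)}$.
\end{theorem}

\begin{theorem}\label{thm:sa}
Given symmetric polynomials $P_1,\ldots,P_s\in\D[\mathbf{X}^{(1)},\ldots,\mathbf{X}^{(\omega)}]$ of degree at most $d$ and a set $\Sigma\subset\{0,1,-1\}^s$, let $S=\bigcup_{\sigma\in\Sigma}\RR(\sigma)$. Then $\chi(S)$ and $\chi(S/G)$ can be computed
\begin{enumerate}
\item[(a)] with complexity $\card(\Sigma)^{O(1)}+(skd)^{O(n)}$;
\item[(b)] with complexity $\card(\Sigma)^{O(1)}+s^nd^{O(n^2)}+s^n(kd\log s)^{O(n)}$, together with the inversion of an integer matrix of size $s^nd^{O(n)}$.
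\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{BR}. The bound in the first of those is $(\omega kd)^{O(N)}$ with $N=\sum_i\min(k_i,2d)\geq n$. The second also sets aside the inversion of integer matrices of size $s^nd^{O(n)}$, and its bound is
\[
\card(\Sigma)^{O(1)}+s^nk^dd^{O(n^2)}+s^nd^{O(n)}(k\omega\Delta)^{O(N')},
\]
where $\Delta=dn\log(sd)\geq d\log s$ and $N'=\sum_i\min(k_i,2\Delta)\geq n$. This dominates (b) term by term. Its exponent $N'$ grows with $\log s$, whereas (a) and (b) are polynomial in both $k$ and $s$ for fixed $d$ and $\omega$.
\end{remark}

\subsection{Outline of the main techniques}

The proof in \cite{BR} reduces semi-algebraic sets to varieties and varieties to bounded ones. It then uses several results of \cite{BR17}: a symmetric deformation with non-degenerate critical points, a half-degree principle locating these points, and an analysis of their Hessians under the isotropy groups.

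We need none of these steps. Write the set as $S=p^{-1}(T)$, where $p:\R^k\to\R^n$ lists the power sums. A closed half-space has characteristic zero, so the system $p(x)=y$ can be traded for the single inequality $a\cdot p(x)\leq a\cdot y$, integrated over $a\in\R^n$. Now $a\cdot p(x)$ is a sum of polynomials in one variable, the same polynomial for all coordinates of a block. A half-open interval has characteristic zero, so only points whose coordinates are local extrema of these polynomials count. Such points have few distinct coordinates. This gives exact formulas in at most $3n$ variables (Theorem \ref{thm:formula}), with no assumption of smoothness, closedness or boundedness.

We evaluate the formulas by the general algorithm of \cite{BPR05}, which makes no use of symmetry and would be exponential in $k$ if applied to $S$ directly. For mere polynomiality, counting the cells of a cylindrical decomposition would do. This proves Theorems \ref{thm:alg} and \ref{thm:sa}(a). Part (b) only sharpens the exponent of $s$, and follows from (a) by standard techniques unrelated to symmetry.

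The ingredients have precedents. The half-space step is a form of Schapira's inversion formula \cite{Schapira}; see \cite{GLM} for a version with half-spaces. Passing to linear combinations of the defining polynomials is Agrachev's method for quadratic maps \cite{Agrachev}, which is used in \cite{BPasR} to compute Euler-Poincar\'e characteristics. Lemma \ref{lem:extrema} is an elementary instance of the Morse and Thom--Sebastiani formulas. The overall pattern, orthogonality followed by factorization, is that of the circle method, of which \cite{BB} gives a motivic version. What we believe to be new is Theorem \ref{thm:formula} and the resulting proof.

Section \ref{sec:prelim} recalls Euler integration, \S\ref{sec:formula} proves the formulas, and \S\ref{sec:algo} turns them into an algorithm. Theorem \ref{thm:sa}(b) is deduced in the Appendix.

\section{Mathematical Preliminaries}\label{sec:prelim}

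We write $[\Phi]$ for $1$ if the statement $\Phi$ holds and for $0$ otherwise. A function $f:A\to\mathbb{Q}$ on a semi-algebraic set is \emph{constructible} if it takes finitely many values and its level sets are semi-algebraic. Its \emph{Euler integral} \cite{Viro} is
\[
\int_A f\,d\chi=\sum_v v\,\chi(f^{-1}(v)).
\]
The integral is linear in $f$, and is the sum of the values of $f$ if $f$ has finite support. The following holds over every real closed field \cite[Chapter 4, \S 2]{Dries}.

\begin{proposition}[Fubini]
Let $\pi:A\to B$ be a semi-algebraic map and let $f$ be constructible on $A$. Then $b\mapsto\int_{\pi^{-1}(b)}f\,d\chi$ is constructible, and its integral over $B$ equals $\int_Af\,d\chi$. In particular, semi-algebraic bijections preserve $\chi$.
\end{proposition}

We have $\chi(\R^n)=(-1)^n$. A half-open interval or a closed half-space consists of two cells of consecutive dimensions, so it has characteristic $0$. Hence, for $u,y\in\R^n$,
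\begin{equation}\label{eq:orth}
[u=y]=(-1)^n\int_{a\in\R^n}[a\cdot u\leq a\cdot y]\,d\chi .
\end{equation}

Let $L_g\subset\R^k$ be the subspace fixed by $g\in G$, and let $S$ be a symmetric semi-algebraic set. Every fiber of the map $\coprod_g(S\cap L_g)\to S/G$ has $|G|$ points, by the orbit-stabilizer theorem. So Fubini gives Burnside's formula
\begin{equation}\label{eq:burnside}
\chi(S/G)=\frac1{|G|}\sum_{g\in G}\chi(S\cap L_g).
\end{equation}

\section{Reduction to extrema in one variable}\label{sec:formula}

\begin{notation}
For a non-constant $q\in\R[t]$, let $\iota_q:\R\to\{0,1,-1\}$ equal $1$ at the local minima of $q$, $-1$ at its local maxima, and $0$ elsewhere. For constant $q$, put $\iota_q(t)=-[t=0]$. Thus $\iota_q$ is non-zero at no more than $\max(1,\deg q)$ points, and it does not change when $q$ is multiplied by a positive number.
\end{notation}

\begin{lemma}\label{lem:extrema}
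For $q_1,\ldots,q_r\in\R[t]$ and $c\in\R$,
\[
\int_{t\in\R^r}\Big[\sum_jq_j(t_j)\leq c\Big]\,d\chi
=\sum_{t\in\R^r}\Big[\sum_jq_j(t_j)\leq c\Big]\prod_j\iota_{q_j}(t_j).
\]
\end{lemma}

\begin{proof}
By Fubini we may convert one variable at a time, absorbing the other terms into $c$. So let $r=1$ and $q=q_1$. If $q$ is constant, both sides equal $-[q\leq c]$.

Otherwise the local extrema cut $\R$ into open intervals $J$ on which $q$ is strictly monotone. Let $J^+$ be $J$ together with the endpoint towards which $q$ increases, if that endpoint is finite. Then $q$ maps $J^+$ bijectively onto an interval $(u,v]$ or $(u,+\infty)$, where $u\geq-\infty$. The part of this interval in $(-\infty,c]$ is empty or half-open, so $\int_{J^+}[q(t)\leq c]\,d\chi=0$. The sets $J^+$ cover each local maximum twice, miss the local minima, and cover all other points once. Summing over $J$ gives $\int_\R(1-\iota_q(t))[q(t)\leq c]\,d\chi=0$.
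\end{proof}

\begin{notation}\label{not:E}
Index the coordinates of $\R^n$ by the pairs $(i,h)$ with $1\leq i\leq\omega$ and $1\leq h\leq d_i$. Define $p:\R^k\to\R^n$ and, for $a\in\R^n$, polynomials $q_{a,i}$ by
\[
p_{ih}(x)=\sum_{j=1}^{k_i}\big(x^{(i)}_j\big)^h,\qquad
q_{a,i}(t)=\sum_{h=1}^{d_i}a_{ih}t^h,
\]
so that $a\cdot p(x)=\sum_{i,j}q_{a,i}(x^{(i)}_j)$.

Let $\mathcal{C}$ be the set of arrays $\lambda=(\lambda_{ij})_{1\leq i\leq\omega,\,1\leq j\leq\ell_i}$ of positive integers with $\ell_i\leq d_i$ and $\sum_j\lambda_{ij}=k_i$ for all $i$. For $\lambda\in\mathcal{C}$ and $T\subset\R^n$, let $E_\lambda(T)$ be the set of $(y,a,z)\in T\times\R^n\times\R^{\ell_1+\cdots+\ell_\omega}$ such that
\begin{equation}\label{eq:E}
z_{i1}<\cdots<z_{i\ell_i}\ \text{ for all } i,\qquad
\sum_{i,j}\lambda_{ij}\,q_{a,i}(z_{ij})\leq a\cdot y .
\end{equation}
On this set we abbreviate $\iota_{ij}=\iota_{q_{a,i}}(z_{ij})$.
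\end{notation}

\begin{theorem}\label{thm:formula}
Let $T\subset\R^n$ be any semi-algebraic set and let $S=p^{-1}(T)$. Then
\begin{align}
\chi(S)&=\sum_{\lambda\in\mathcal{C}}\int_{E_\lambda(T)}(-1)^n\,|G|\prod_{i,j}\frac{\iota_{ij}^{\lambda_{ij}}}{\lambda_{ij}!}\,d\chi,\label{eq:main1}\\
\chi(S/G)&=\sum_{\lambda\in\mathcal{C}}\int_{E_\lambda(T)}(-1)^n\prod_{i,j}\frac{\iota_{ij}(\iota_{ij}+1)\cdots(\iota_{ij}+\lambda_{ij}-1)}{\lambda_{ij}!}\,d\chi.\label{eq:main2}
\end{align}
\end{theorem}

\begin{proof}
Fix $g\in G$. Put $u=p(x)$ in \eqref{eq:orth} and integrate over $(x,y)\in L_g\times T$. By Fubini,
\begin{equation}\label{eq:fixed}
\chi(S\cap L_g)=(-1)^n\int_{(y,a)\in T\times\R^n}\left(\int_{x\in L_g}[a\cdot p(x)\leq a\cdot y]\,d\chi\right)d\chi .
\end{equation}
A point $x\in L_g$ has one free coordinate $t_\gamma$ for each cycle $\gamma$ of $g$, including those of length one. If $i(\gamma)$ is the block containing $\gamma$, then $a\cdot p(x)=\sum_\gamma|\gamma|\,q_{a,i(\gamma)}(t_\gamma)$. By Lemma \ref{lem:extrema}, the inner integral is the finite sum
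\[
\sum_{x\in L_g}[a\cdot p(x)\leq a\cdot y]\,w_g(a,x),
\qquad\text{where}\quad w_g(a,x)=\prod_\gamma\iota_{q_{a,i(\gamma)}}(t_\gamma).
\]

If $w_g(a,x)\neq0$, then for each $i$ the block $x^{(i)}$ has at most $d_i$ distinct coordinates. The orbits of points with this property correspond bijectively to the pairs $(\lambda,z)$ with $\lambda\in\mathcal{C}$ and $z_{i1}<\cdots<z_{i\ell_i}$: the value $z_{ij}$ occurs $\lambda_{ij}$ times in $x^{(i)}$. On such an orbit $a\cdot p(x)=\sum\lambda_{ij}q_{a,i}(z_{ij})$. The stabilizer of $x$ is $\prod\mathfrak{S}_{\lambda_{ij}}$, so the orbit has $|G|/\prod\lambda_{ij}!$ points.

For $g=1$ we have $w_1(a,x)=\prod\iota_{ij}^{\lambda_{ij}}$. Grouping the points $x$ by orbits, and regarding the finite sum over $z$ as an Euler integral, turns \eqref{eq:fixed} into \eqref{eq:main1}.

For \eqref{eq:main2}, average \eqref{eq:fixed} over $g$ and use \eqref{eq:burnside}. The classical identity $\sum_{\pi\in\mathfrak{S}_m}v^{\#\mathrm{cycles}(\pi)}=v(v+1)\cdots(v+m-1)$ gives
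\[
\sum_{g\,:\,gx=x}w_g(a,x)=\prod_{i,j}\iota_{ij}(\iota_{ij}+1)\cdots(\iota_{ij}+\lambda_{ij}-1),
\]
and the same grouping yields \eqref{eq:main2}.
\end{proof}

\begin{example}
Let $\omega=1$, $d=2\leq k$ and $T=\{(0,1)\}$, so that $S$ is the $(k-2)$-sphere $\sum x_j=0$, $\sum x_j^2=1$. Only $\lambda=(k)$ contributes. For $a_2\neq0$ the extremum of $a_1t+a_2t^2$ is at $z=-a_1/(2a_2)$, and \eqref{eq:E} reads $-ka_1^2/(4a_2)\leq a_2$. This holds exactly on the open half-plane $a_2>0$, where $\iota=1$. The only other contribution is the point $a=0$, $z=0$, where $\iota=-1$. Thus $\chi(S)=1+(-1)^k$ and $\chi(S/G)=1+0$, as expected.
\end{example}

\section{Algorithms and the proofs of the main theorems}\label{sec:algo}

\subsection{Algorithmic Preliminaries}

This section uses one subroutine.

\begin{proposition}[\cite{BPR05}; see also {\cite[Chapter 13]{BPRbook}}]\label{prop:BPR}
Given $m$ arbitrary polynomials over $\D$ in $r$ variables, of degree at most $\delta$ with $\delta\geq2$, one can list their realizable sign conditions $\tau$, together with the numbers $\chi(\RR(\tau))$, with complexity $(mr\delta)^{O(r)}$.
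\end{proposition}

\subsection{Computing the characteristics of symmetric sets}

\begin{algo}[Characteristics of symmetric sign conditions]\label{algo}\

\noindent\textbf{Input:} Symmetric polynomials $P_1,\ldots,P_s$ over $\D$ of degree at most $d$.

\noindent\textbf{Output:} The non-zero entries of the two tables $\sigma\mapsto\chi(\RR(\sigma))$ and $\sigma\mapsto\chi(\RR(\sigma)/G)$.

\noindent\textbf{Procedure:} Both tables are initially zero.
\begin{enumerate}
\item Compute $F_1,\ldots,F_s\in\D[y]$ of degree at most $d$ such that $F_m\circ p$ is a positive integer multiple of $P_m$.
\item For each $\lambda\in\mathcal{C}$, apply Proposition \ref{prop:BPR} to the following polynomials in $(y,a,z)$:
\[
F_m(y),\qquad z_{i,j+1}-z_{ij},\qquad a\cdot y-\sum_{i,j}\lambda_{ij}q_{a,i}(z_{ij}),\qquad z_{ij},\qquad q_{a,i}^{(h)}(z_{ij}),
\]
where $q_{a,i}^{(h)}$ is the $h$-th derivative in $t$ and $1\leq h\leq d_i$.
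\item For each $\lambda$ and each listed $\tau$ which implies \eqref{eq:E}, let $\sigma$ be the restriction of $\tau$ to $F_1,\ldots,F_s$. Multiply $\chi(\RR(\tau))$ by the values on $\RR(\tau)$ of the integrands in \eqref{eq:main1} and \eqref{eq:main2}, and add the products to the respective entries at $\sigma$.
\end{enumerate}
\end{algo}

\paragraph{\sc Proof of correctness}
By the fundamental theorem on symmetric polynomials, $P_m$ is a polynomial in the first $k_i$ power sums of the blocks $\mathbf{X}^{(i)}$. Its weighted degree is at most $d$ when the $h$-th power sum has weight $h$, so only $h\leq d_i$ occurs. Hence $F_m$ exists, and $\RR(\sigma)=p^{-1}(T_\sigma)$, where $T_\sigma\subset\R^n$ is the set on which $F_1,\ldots,F_s$ have signs $\sigma$.

The set $E_\lambda(T_\sigma)$ is the disjoint union of the sets $\RR(\tau)$ that Step 3 assigns to $\lambda$ and $\sigma$. Moreover $\tau$ determines every $\iota_{ij}$. Indeed, if the first non-zero derivative $q_{a,i}^{(h)}(z_{ij})$ has even order, then $\iota_{ij}$ is its sign. If it has odd order, then $\iota_{ij}=0$. If there is none, then $q_{a,i}=0$ and $\iota_{ij}=-[z_{ij}=0]$. So Step 3 evaluates the formulas of Theorem \ref{thm:formula} for all the sets $T_\sigma$.

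\smallskip
\paragraph{\sc Complexity analysis}
For Step 1, set all but the first $d_i$ variables of each block $\mathbf{X}^{(i)}$ to zero. The $n$ polynomials $p_{ih}$ remain algebraically independent. So the expression of $P_m$ in power sums is the unique solution of the linear system obtained by comparing coefficients in the $n$ remaining variables. Its matrix has integer entries and at most $(d+1)^n$ rows and columns. Solving these systems and clearing denominators costs $sd^{O(n)}$.

The $i$-th row of $\lambda$ is determined by its partial sums, padded with $k_i$ to length $d_i$, so $\card(\mathcal{C})\leq\prod k_i^{d_i}\leq k^n$. Each call in Step 2 concerns $s+O(n^2)$ polynomials of degree at most $d+1$ in at most $3n$ variables. Since $n\leq k$, it costs $(skd)^{O(n)}$. Step 3 takes $O(k)$ operations for each $\tau$. The total, which also bounds the number of entries in the output, is $(skd)^{O(n)}$.

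\begin{proof}[Proof of Theorems \ref{thm:alg} and \ref{thm:sa}(a)]
Run Algorithm \ref{algo} and add up the entries with $\sigma\in\Sigma$. Theorem \ref{thm:alg} is the case $s=1$, $\Sigma=\{0\}$.
\end{proof}

\section{Appendix}

It remains to lower the exponent of $s$ from $O(n)$ to exactly $n$. As in \cite{BPR05} and \cite{BR}, we list the possible sign conditions and then interpolate from small subfamilies. Evaluating all $s$ polynomials at sample points would cost a factor $s^{n+1}$, so we sort along curves instead, a device from Canny's roadmap algorithm \cite{Canny}. The perturbation argument is that of \cite[Chapter 13]{BPRbook}. We use two general constructions from the same book.

\begin{enumerate}
\item[(A)] \emph{Adapted families} \cite[\S 10.3]{BPRbook}. From a non-empty $\Lambda\subset\{0,1,-1\}^s$, a combinatorial recursion produces $A\subset\{0,1,2\}^s$ with two properties. The matrix with entries $\sigma^\alpha=\prod_m\sigma_m^{\alpha_m}$, for $\alpha\in A$ and $\sigma\in\Lambda$, is square and invertible. Each $\alpha\in A$ has at most $\log_2\card(\Lambda)$ non-zero entries.

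\item[(B)] \emph{Curve segments} \cite[\S 15.2]{BPRbook}. Let $V$ be the zero set of a polynomial of degree at most $\delta$ in $y_1,\ldots,y_r$, contained in a given ball. With $\delta^{O(r)}$ operations in the coefficient ring, one computes $\delta^{O(r)}$ \emph{arcs} in $V$ whose union meets every semi-algebraically connected component of every slice $V\cap\{y_1=t\}$. An arc is a graph over a point or an open interval of the $y_1$-axis. Its coordinates are rational functions of $y_1$ and a root $u$ of a polynomial $f(y_1,u)$; this root and the endpoints are specified by Thom encodings. All polynomials computed have degree $\delta^{O(r)}$, also with respect to infinitesimals that occur with bounded degree in the input.
\end{enumerate}

\begin{lemma}\label{lem:list}
Given $F_1,\ldots,F_s\in\D[y_1,\ldots,y_n]$ of degree at most $d$, one can compute a set $\Lambda$ of at most $s^nd^{O(n)}$ sign conditions, containing all the realizable ones, with complexity $s^n(\log s)\,d^{O(n^2)}$.
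\end{lemma}

\begin{proof}
Let $\R'$ be the real closed field obtained by successively adjoining positive infinitesimals $\eps_0,\ldots,\eps_s$ to $\R$. Let $Z\subset\R'^{\,n+1}$ be the sphere of radius $1/\eps_0$ about the origin, and let $\mathcal{Q}=\{F_m\pm\eps_m:1\leq m\leq s\}$. Define $K_\sigma\subset Z$ by requiring $F_m\geq\eps_m$, $|F_m|\leq\eps_m$ or $F_m\leq-\eps_m$ according as $\sigma_m$ is $1$, $0$ or $-1$.

If $F_m\pm\eps_m$ vanishes at $y$, then $\eps_m\in\R(y_1,\ldots,y_n)$. The $\eps_m$ are algebraically independent over $\R$. So at most $n$ members of $\mathcal{Q}$ vanish at any $y\in Z$, and at most $n-1$ do if $y_1\in\R$.

For each $I\subset\mathcal{Q}$ with $\card(I)\leq n-1$, apply (B) to the set $Z_I$ of common zeros of $I$ on $Z$, defined by a sum of squares. Let $\Lambda$ consist of those $\sigma$ for which $K_\sigma$ meets one of the resulting arcs.

Suppose that $\sigma$ is realized at a point of $\R^n$ with first coordinate $t$. This point lifts to $Z$, so $K_\sigma\cap\{y_1=t\}$ is non-empty. Choose a point of it at which the set $I$ of vanishing members of $\mathcal{Q}$ is maximal; then $\card(I)\leq n-1$. Let $C$ be the component of $Z_I\cap\{y_1=t\}$ through this point. The set $C\cap K_\sigma$ is closed in $C$. It is also open in $C$, since by maximality no member of $\mathcal{Q}\setminus I$ vanishes anywhere on it. Hence $C\subset K_\sigma$. As $C$ meets an arc, $\sigma\in\Lambda$.

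To compute $\Lambda$, consider one of the $s^{n-1}d^{O(n)}$ arcs. Along it, the sign of each $Q\in\mathcal{Q}$ is a step function of $y_1$ with $d^{O(n)}$ breakpoints. Finding this function, or comparing two breakpoints, is a problem in at most two variables with $d^{O(n)}$ polynomials of degree $d^{O(n)}$. Cylindrical decomposition \cite[Chapter 11]{BPRbook} solves it with $d^{O(n)}$ operations on coefficients. These coefficients have degree $d^{O(n)}$ in at most $n+2$ of the infinitesimals, so the complexity is $d^{O(n^2)}$.

Sorting all $sd^{O(n)}$ breakpoints of the arc therefore costs $s(\log s)d^{O(n^2)}$. After that, the $sd^{O(n)}$ sign vectors of $\mathcal{Q}$ along the arc are read off with no further operation in $\D$. Each has at most $n$ zeros, so it is compatible with at most $2^n$ of the sets $K_\sigma$. Multiplying by the number of arcs gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sa}(b)]
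Apply Lemma \ref{lem:list} to the polynomials $F_m$ of Step 1 of Algorithm \ref{algo}, and apply (A) to $\Lambda$. Let $\mu_\sigma$ stand for $\chi(\RR(\sigma))$ or for $\chi(\RR(\sigma)/G)$, where $\RR(\sigma)=p^{-1}(T_\sigma)$. It vanishes for $\sigma\notin\Lambda$.

For $\alpha\in A$, the number $\sigma^\alpha$ depends only on the signs of the $O(n\log(sd))$ polynomials $P_m$ with $\alpha_m\neq0$. By additivity, Algorithm \ref{algo} applied to this subfamily yields $\sum_{\sigma\in\Lambda}\sigma^\alpha\mu_\sigma$, with complexity $(kd\log s)^{O(n)}$. Inverting the matrix $(\sigma^\alpha)$ solves these equations for the $\mu_\sigma$, which we add over $\Sigma\cap\Lambda$. Apart from this integer linear system, the complexity is
\[
\card(\Sigma)^{O(1)}+s^n(\log s)\,d^{O(n^2)}+s^n(kd\log s)^{O(n)} .
\]
Since $(\log s)\,d^{O(n^2)}\leq(\log s)^2+d^{O(n^2)}$, this is the stated bound.
\end{proof}

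\end{document}
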